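# A clique of twins: a short proof of the BMM lower bounds for sensitivity problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Lincoln, Neumann and Vassilevska Williams proved nine lower bounds for sensitivity data structures under the Boolean Matrix Multiplication (BMM) conjecture. The central ones concern diameter and eccentricities after one edge deletion. We replace their construction by one operation that applies to any graph: give every vertex a twin, and make the twins a clique. We then prove their whole theorem directly from the BMM conjecture, using no result as a black box. A bipartite version of the operation improves their ratio 4/3 to 7/5 for diameter and to 3/2 for eccentricities, with the same time bounds.

## 1. The theorem, earlier work, and what is new

A data structure with *sensitivity* $d$ preprocesses a graph. An update changes at most $d$ edges of the original graph, and queries refer to the graph after the latest update. *Incremental* updates insert edges and *decremental* updates delete them. An $\alpha$-approximation of $D$ is a number in $[D,\alpha D]$. As in [6], a randomized structure always answers correctly and its time bounds hold in expectation.

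The **BMM conjecture** says that for no $\delta>0$ can a combinatorial algorithm multiply two Boolean $N\times N$ matrices in expected time $O(N^{3-\delta})$. "Combinatorial" has its usual informal meaning, which excludes fast matrix multiplication. The best known combinatorial bound is $N^3/2^{\Omega(\sqrt{\log N})}$ [5].

The main theorem of [6], stated there in Section 2, is the following.

**Theorem 1.** *Assume the BMM conjecture, and let $\varepsilon,\delta>0$. No combinatorial data structure with preprocessing time $O(n^{3-\delta})$ and update and query time $O(n^{2-\delta})$ solves any of these problems on $n$-vertex graphs:*

1. *incremental $st$-reachability with sensitivity 2;*
2. *incremental single-source reachability with sensitivity 1;*
3. *static all-pairs reachability;*
4. *incremental $(7/5-\varepsilon)$-approximate $st$-distance with sensitivity 2;*
5. *incremental $(3/2-\varepsilon)$-approximate single-source distances with sensitivity 1;*
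6. *static $(5/3-\varepsilon)$-approximate all-pairs distances;*
7. *decremental $(4/3-\varepsilon)$-approximate diameter with sensitivity 1;*
8. *decremental $(4/3-\varepsilon)$-approximate eccentricities with sensitivity 1.*

*The graphs are directed in items 1–3, and undirected and unweighted in items 4–8. Moreover:*

9. *For every $m=m(n)\ge n$, no combinatorial oracle for the $st$-distance after one arc deletion, in unweighted digraphs with $n$ vertices and $m$ arcs, has preprocessing time $O(m^{1-\delta}\sqrt n)$ and query time $O(m^{1-\delta}/\sqrt n)$.*

In item 9 the deleted arc is part of the query, and the reduction is given the number $m(n)$. Our graphs have exactly $m$ arcs when $m\le\binom n2$. For larger $m$ they have $\binom n2\ge m/2$ arcs. Some slack is needed there, because the complete digraph is a trivial instance.

### Earlier work

The proof in [6] takes items 1–6 from the four-layer graph of Abboud and Vassilevska Williams [1]. It quotes two results of Vassilevska Williams and Williams [8]: the reduction from BMM to triangle detection, and the hardness of replacement paths, which gives item 9.

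Items 7 and 8 are the original contribution. To prove them, [6] adds two more copies of the vertex set and two hubs to the four layers. These are joined by twelve families of edges, chosen layer by layer. Correctness rests on a distance bound that must be checked across all pairs of the eight vertex classes.

I know of no other proof of items 7 and 8. Hiken, Kirkpatrick, Nogler and Vassilevska Williams [7] recently reached the ratio $3/2-\varepsilon$ for both problems with a reduction that makes $O(n^2)$ queries. Their statement therefore excludes query time $O(n^{1-\delta})$, whereas Theorem 1 excludes $O(n^{2-\delta})$.

### What is new

- **A simpler proof of items 7 and 8** (Lemma 2). The construction adds one matching and one clique. Its analysis never looks inside the input graph, and it handles diameter and eccentricities together.
- **Better ratios at the full query bound** (Theorem 4). Items 7 and 8 hold with $7/5-\varepsilon$ and $3/2-\varepsilon$, respectively.

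The other steps use the ideas of [1, 6, 8]. I write them out so that the proof is complete. A single blocking argument handles both the passage from BMM to triangles and all densities in item 9. Item 9 comes out with the stronger query bound $O(m^{1-\delta})$, which for dense graphs is due to [9].

The appendix gives a short proof of the matching upper bound of [6]. I do not treat that paper's separate SETH and OMv results.

## 2. The twin lemma

Let $H$ be an undirected graph with at least three vertices. Form $H^*$ by adding, for every vertex $u$, a new vertex $u'$ adjacent to $u$, and then joining all the new vertices to each other. We call $u'$ the *twin* of $u$.

**Lemma 2.** *Let $x\ne y$ be vertices of $H$, and let $G$ be $H^*$ with the edge $x'y'$ deleted.*

*(a) If $d_H(x,y)\le3$, then $\operatorname{diam}(G)\le3$.*

*(b) If $d_H(x,y)>3$, then $d_G(x,y)>3$.*

*Proof.* (a) Any two twins are within distance 2, so a twin is within distance 3 of every vertex. Two vertices $u,v$ of $H$ are joined by the path $u\,u'\,v'\,v$ unless $\{u,v\}=\{x,y\}$. That pair is covered by the hypothesis.

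(b) An $x$–$y$ path that visits a twin enters the clique by one matching edge, uses a clique edge, and leaves by another matching edge. If it has length at most 3, it is therefore $x\,x'\,y'\,y$. The middle edge of this path has been deleted. ∎

Thus each pair of vertices has its own route of length 3 through the clique. Deleting the middle edge of that route makes the diameter depend on that pair alone.

## 3. Proof of Theorem 1

### 3.1 From BMM to triangles

A *$(k,b)$-instance* is a tripartite graph with parts $X,Y,Z$ of sizes $k,b,b$. To *solve* it is to decide, for every $x\in X$, whether $x$ lies in a triangle. The next proof is the find-and-delete argument of [8], with unequal block sizes.

**Lemma 3.** *Let $k=k(n)$ and $b=b(n)$ satisfy $k=\Omega(\sqrt n)$ and $k\le b\le n$, and let $\gamma>0$. Under the BMM conjecture, no combinatorial algorithm solves $(k,b)$-instances in expected time $O(kb^2n^{-\gamma})$.*

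*Proof.* Suppose one does. We may assume $\gamma\le1/2$, so that $b^2=O(kb^2n^{-\gamma})$.

Given Boolean $N\times N$ matrices $A$ and $B$, form a tripartite graph with three parts of size $N$. It has an edge $xy$ when $A_{xy}=1$, an edge $yz$ when $B_{yz}=1$, and all edges $xz$. Then $(AB)_{xz}=1$ exactly when $xz$ lies in a triangle.

Put $n=\lfloor N^{1/3}\rfloor$. Cut the three parts into blocks of sizes $k,b,b$, padding with isolated vertices. For each triple of blocks, call the algorithm repeatedly until it reports no triangle. Whenever it reports one, take a reported vertex $x$, find a triangle $xyz$ by trying all $b^2$ pairs, and delete $xz$ permanently.

Only edges $xz$ that lie in triangles are deleted, and at the end no triangle remains. So the deleted edges are exactly the ones of $AB$.

Each call either finishes one of the $O(N^3/(kb^2))$ triples or deletes one of $N^2$ edges. Since $kb^2\le N$, there are $O(N^3/(kb^2))$ calls. Each costs $O(kb^2n^{-\gamma})$, including copying the instance and finding the triangle. The total is $O(N^{3-\gamma/3})$, contradicting the conjecture. ∎

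### 3.2 Items 1–8

Given an instance, build the graph $H$ of [1] on four layers $X,Y,Z,\bar X$, where $\bar X=\{\bar x:x\in X\}$. Keep the edges $xy$ and $yz$, and replace each edge $zx$ by $z\bar x$.

Edges join consecutive layers, so every $x$–$\bar x$ path has odd length at least 3. The paths of length 3 correspond to the triangles through $x$. Hence

$$d_H(x,\bar x)=3\ \text{ if $x$ lies in a triangle},\qquad d_H(x,\bar x)\ge5\ \text{ otherwise}.\tag{1}$$

Let $\vec H$ be $H$ with every edge directed towards the later layer. In $\vec H$, the vertex $x$ reaches $\bar x$ exactly when $x$ lies in a triangle.

Take $k=b=n$. Preprocess the graph in the table, where $s$ and $t$ are new isolated vertices. Then perform the listed update and query for each $x\in X$.

| Item | Graph | Update | Query | $x$ in a triangle | Otherwise |
|---|---|---|---|---|---|
| 1 | $\vec H,s,t$ | insert $sx,\ \bar xt$ | $s$ reaches $t$? | yes | no |
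| 2 | $\vec H,s$ | insert $sx$ | $s$ reaches $\bar x$? | yes | no |
| 3 | $\vec H$ | none | $x$ reaches $\bar x$? | yes | no |
| 4 | $H,s,t$ | insert $sx,\ \bar xt$ | $d(s,t)$ | $5$ | $\ge7$ |
| 5 | $H,s$ | insert $sx$ | $d(s,\bar x)$ | $4$ | $\ge6$ |
| 6 | $H$ | none | $d(x,\bar x)$ | $3$ | $\ge5$ |
| 7 | $H^*$ | delete $x'\bar x'$ | diameter | $\le3$ | $\ge4$ |
| 8 | $H^*$ | delete $x'\bar x'$ | $\operatorname{ecc}(x)$ | $\le3$ | $\ge4$ |

Rows 1–3 follow from the property of $\vec H$, and rows 4–6 from (1). Rows 7 and 8 follow from (1) and Lemma 2. In rows 4–8 the stated approximation ratio separates the two cases.

Each graph has at most $8n$ vertices and is built in time $O(n^2)$. There are at most $n$ updates and $n$ queries. A structure with the stated bounds would therefore solve the instance in time $O(n^2+n^{3-\delta})$, contradicting Lemma 3.

### 3.3 Item 9

As in [8], we use detours of staggered lengths to select a vertex. Take $k=\lfloor\sqrt n/6\rfloor$, $b=\lfloor\sqrt m/6\rfloor$ and $X=\{1,\dots,k\}$. Add to $\vec H$ a directed path $P=p_0p_1\cdots p_k$ from $s=p_0$ to $t=p_k$. For each $i\in X$, add two new directed paths:

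- one of length $2(k-i)+1$ from $p_{i-1}$ to $i$;
- one of length $2i$ from $\bar i$ to $p_i$.

For large $n$ the graph has $2k^2+2k+2b+1\le n/2$ vertices. It has at most $2k^2+2k+2kb+b^2\le7b^2\le m/2$ arcs. Pad it to $n$ vertices and $\min\{m,\binom n2\}$ arcs by adding new vertices and arcs that leave them. The padding is unreachable from $s$.

A *detour* leaves $P$ at some $p_{i-1}$, crosses $\vec H$ from $i$ to some $\bar j$, and returns at $p_j$. It has length $2k+4+2(j-i)$ and changes the position on $P$ by $j-i+1$. Its *excess* is the difference,

$$2k+3+(j-i)>0.$$

The length of an $s$–$t$ path is $k$ plus the sum of the excesses of its detours.

Delete the arc $p_{x-1}p_x$. Every $s$–$t$ path now needs a detour with $i\le x\le j$, so its length is at least $3k+3$. This length is attained exactly when there is a detour with $i=j=x$, that is, when $x$ lies in a triangle.

Thus $k$ queries solve the instance. With preprocessing time $O(m^{1-\delta}\sqrt n)$, and even with query time $O(m^{1-\delta})$, the total time is

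$$O(m+m^{1-\delta}\sqrt n)=O\big(kb^2\,n^{-\min\{\delta,1/2\}}\big).$$

This contradicts Lemma 3 and completes the proof of Theorem 1. ∎

## 4. Two further uses of twins

This section is not needed for Theorem 1.

### Better ratios

**Theorem 4.** *Item 7 of Theorem 1 holds with ratio $7/5-\varepsilon$, and item 8 holds with ratio $3/2-\varepsilon$, even on bipartite graphs.*

*Proof.* Start with an $(n,n)$-instance. Add to each of $Y$ and $Z$ a vertex adjacent to all of $X$ and to nothing else. This creates no triangle. In $H$, any two vertices of $X$ now have a common neighbour, and so do any two vertices of $\bar X$.

Colour $H$ by the parity of the layers, and give each twin the colour opposite to its original. Let $K$ be $H^*$ without its monochromatic edges, so that $K$ is bipartite. For $x\in X$, put $K_x=K-x'\bar x'$.

Suppose $x$ lies in a triangle. In $K_x$ the twins span a complete bipartite graph minus one edge, with at least two vertices on each side. So twins of the same colour are within distance 2. Any two vertices of different colours are then within distance 3:

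- If one of them is a twin $w'$, the other has a twin neighbour, and that neighbour has the colour of $w'$.
- If both are vertices $u,v$ of $H$, use the path $u\,u'\,v'\,v$, or use (1) when $\{u,v\}=\{x,\bar x\}$.

Every vertex has a neighbour of the other colour, so all distances in $K_x$ are at most 4. By the common neighbours added above, all distances within $X\cup\bar X$ are at most 3.

Suppose instead that $x$ lies in no triangle. Since $K_x$ is a subgraph of $H^*-x'\bar x'$, Lemma 2(b) gives $d_{K_x}(x,\bar x)>3$. By parity, this distance is at least 5.

Finally, obtain $G$ from $K$ by attaching a new leaf to each vertex of $X\cup\bar X$. In $G-x'\bar x'$ we have:

- $\operatorname{ecc}(x)\le4$ and diameter at most 5, if $x$ lies in a triangle;
- $\operatorname{ecc}(x)\ge6$ and diameter at least 7, otherwise.

The graph $G$ has $O(n)$ vertices, and $n$ updates and queries solve the instance. Lemma 3 applies as before. ∎

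### Weights

Let $H$ have positive weights, and give every new edge of $H^*$ weight $w>0$. After $x'y'$ is deleted, an $x$–$y$ path through a twin has at least four edges, at least three of them new. Its weight therefore exceeds $3w$. All other pairs remain within distance $3w$, as in Lemma 2(a). Hence

$$\operatorname{diam}(H^*-x'y')\le3w\iff d_H(x,y)\le3w.$$

Now take a tripartite graph with integer weights in $[-M,M]$, where $M\ge1$. Put $w=15M$, and in the layered graph replace each weight $c$ by $w+3c+1$. A path with five or more edges weighs more than $60M>3w$. A three-edge path weighs at most $3w$ exactly when its original weight is negative.

So one deletion and one diameter query decide whether $x$ lies in a negative triangle. This recovers the reduction to weighted diameter that [6] proves separately. The APSP hypothesis, to which [6] applied it, has since been refuted [2], but the reduction itself is unconditional.

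## Appendix: the matching upper bound

Section 5 of [6] treats a (strongly) connected unweighted graph, directed or undirected, of diameter $D$. It gives $(1+\varepsilon)$-approximate eccentricities, radius and diameter after one deletion. Queries take constant time and preprocessing takes time $\tilde O(mn+n^{1.5}\sqrt{Dm/\varepsilon})$.

Better bounds are now known [4, 7], and I claim only a short proof. It applies to each vertex separately the idea of [4] of measuring the error against the original diameter. Like [6], it uses the oracle of Bernstein and Karger [3], which is built deterministically in time $\tilde O(mn)$ and returns any $d_{G-e}(v,u)$ in constant time.

**Proposition 5.** *Deterministic preprocessing time $\tilde O(mn)+O(n^2\min\{D,1/\varepsilon\})$ suffices.*

This implies the bound of [6], since $\min\{D,1/\varepsilon\}\le\sqrt{D/\varepsilon}$ and $m\ge n-1$.

*Proof.* Fix $v$ and a breadth-first tree from $v$, of height $h=\operatorname{ecc}_G(v)$. Put $r=\lfloor\varepsilon h\rfloor+1$. Classify the vertices by depth modulo $r$, and let $S$ be a smallest class, so that $|S|\le n/r$.

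For a tree edge $e$, let $S_e$ consist of the lower endpoint of $e$ and the vertices of $S$ below $e$. For other edges let $S_e=\emptyset$. Define

$$M_e=\max\big(\{h\}\cup\{d_{G-e}(v,u):u\in S_e\}\big).$$

Deleting an edge cannot decrease an eccentricity, so $M_e\le\operatorname{ecc}_{G-e}(v)$. A vertex not below $e$ stays within distance $h$ of $v$. A vertex below $e$ is reached from $S_e$ by at most $r-1$ downward tree edges, none of which is $e$. Therefore

$$\operatorname{ecc}_{G-e}(v)\le M_e+r-1\le(1+\varepsilon)\operatorname{ecc}_{G-e}(v).$$

Each vertex of $S$ is below at most $h$ edges. Computing all $M_e$ thus takes at most $n+nh/r\le n+n\min\{D,1/\varepsilon\}$ oracle queries.

Do this for every $v$ and store the estimates $M_e+r-1$. For each $e$, their maximum and minimum over $v$ approximate the diameter and the radius. Filling these tables takes a further $O(mn)$ time. ∎

## References

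[1] A. Abboud and V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.

[2] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[3] A. Bernstein and D. Karger. A nearly optimal oracle for avoiding failed vertices and edges. STOC 2009.

[4] D. Bilò, S. Cohen, T. Friedrich and M. Schirneck. Space-efficient fault-tolerant diameter oracles. MFCS 2021. arXiv:2107.03485.

[5] P. Cui, Y. Liu and D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

[6] M. Henzinger, A. Lincoln, S. Neumann and V. Vassilevska Williams. Conditional hardness for sensitivity problems. ITCS 2017. arXiv:1703.01638.

[7] S. Hiken, Y. Kirkpatrick, J. Nogler and V. Vassilevska Williams. The cost of changing edges for diameter computation and more. arXiv:2608.12628, 2026.

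[8] V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix, and triangle problems. FOCS 2010; J. ACM 65(5), 2018.

[9] V. Vassilevska Williams, E. Woldeghebriel and Y. Xu. Algorithms and lower bounds for replacement paths under multiple edge failures. FOCS 2022. arXiv:2209.07016.
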